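# Charge localization, phase sensitivity, and conductance of strongly disordered electrons with arbitrary interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous limits on how far interactions can delocalize the ground state of electrons in a strong random potential. They hold with spin, at any filling, and for every interaction that conserves the site charges, including an unscreened Coulomb interaction of any strength. Let $t$ be the hopping, $W$ the disorder, and $L^d$ the number of sites. If $W/t\ge C(\ln L)^{4d}$, the phase sensitivity is with high probability at most $t\exp[-c\sqrt L/(\ln L)^{d+1}]$. The density matrix and the lowest single-particle excitation are then localized as well. At fixed small $t/W$ the Drude weight is at most of order $t\exp[-c(W/t)^{1/4d}]$, however large the sample. In two dimensions the mean Kubo-Greenwood conductance with broadening $\gamma$ is at most $Ct^2\ln(W/t)/(W\gamma)$, down to exponentially small $\gamma$ in large samples. For $t\le\gamma\le W$ this is optimal in our class of interactions up to the logarithm.

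## 1. Introduction

Whether an Anderson insulator survives the Coulomb repulsion between its electrons is an old question. At finite density there is no gap to work with, and the interaction is not summable. Moreover, the spins on singly occupied sites form a low-energy system about which little is known.

Much of the evidence is therefore numerical. Epperlein, Kilina, Schreiber, Uldanov, and Vojta [1] studied $4\times4$ samples of the quantum Coulomb glass with spin. They found that interactions raise the conductance at small hopping and lower it at large hopping, while single-particle excitations become more localized. The phase sensitivity of spinless electrons is also enhanced at small hopping [2], and the stronger effect with spin was later accounted for by rescaling the interaction [3]. Quantum Monte Carlo studies of the disordered Hubbard model show delocalization too [4]. For the a.c. response, an enhancement follows from the pair approximation of Shklovskii and Efros [5]. These methods do not say how large the effect can become in a big sample.

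Rigorous localization results concern other settings. They cover a fixed number of particles, with a disorder threshold that depends on this number [6], the Hartree-Fock approximation [7], spin chains [8], and weak short-range interactions in a quasi-periodic potential [9]. Exponential insensitivity to the boundary conditions is known for gapped short-range systems [10]. We know of no result of this kind for the model of Ref. [1].

In this work we prove that the ground state of that model stays localized up to lengths exponentially large in a power of $W/t$, whatever the interaction strength. We also bound the Drude weight and the conductance uniformly in the sample size. No gap, no decay of the interaction, and no information about the spins is needed.

## 2. Model and method

We consider $N<2L^d$ electrons on a periodic lattice of $L^d$ sites, $L\ge3$, threaded by a flux $\Phi$:

$$
H=-t\sum_{\langle xy\rangle,\sigma}\left(e^{i\Phi (y-x)_1/L}c^\dagger_{y\sigma}c_{x\sigma}+{\rm h.c.}\right)+\sum_x\varphi_xn_x+H_{\rm int}. \tag{1}
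$$

Here $n_x=n_{x\uparrow}+n_{x\downarrow}$, and the $\varphi_x$ are independent and uniform in $[-W,W]$. The interaction $H_{\rm int}$ is **any** Hermitian operator that commutes with all $n_x$ and does not depend on $\varphi$ or $\Phi$. The model of Ref. [1] is the case

$$
H_{\rm int}=\frac12\sum_{x\ne y}\frac{U}{r_{xy}}(n_x-2K)(n_y-2K)+U_H\sum_xn_{x\uparrow}n_{x\downarrow}.
$$

If $N_\uparrow$ and $N_\downarrow$ are conserved, they may be fixed separately without changing the proofs.

We write $E=E(\Phi)$ for the ground-state energy and $\psi$ for any normalized ground state. The disorder average is $[\,\cdot\,]_{\rm av}$, and $|x-y|$ is the distance in the maximum norm. Positive constants $c,C$ depend only on $d$ and may change from line to line. A *configuration* is a list $n=(n_x)$ of site charges, with projector $\Pi_n$. A hop $b$ from $x$ to a neighbor $y$ turns $n$ into $n^b=n-e_x+e_y$. The only off-diagonal blocks of $H$ are the $\Pi_{n^b}H\Pi_n$, and their norm is at most $2t$.

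The method makes Kohn's picture of an insulator [11] quantitative. It has three steps: (i) show that a box has few independent charge patterns of low energy, (ii) show that low-energy states stay within a few hops of these patterns, and (iii) construct a center of charge that ignores such hops.

**(i) Low-energy patterns.** Let $B$ be a set of at most $M$ sites, and put

$$\tau=4dtM,\qquad \delta=20\tau .$$

The sum $T_B$ of the hopping terms touching $B$ has norm at most $\tau$. For a *pattern* $q\in\{0,1,2\}^B$, let $\lambda_B(q)$ be the lowest expectation value of $H$ among $N$-electron states with $n|_B=q$. Define

$$\mathcal K^N_B=\{q:\lambda_B(q)\le E+\delta\}.$$

For $B'\subset B$, restricting a member of $\mathcal K_B^N$ to $B'$ gives a member of $\mathcal K^N_{B'}$. The dimension of a set of patterns means that of its affine hull.

The first lemma is a many-body analogue of Minami's estimate [12]. Its idea comes from the isolation lemma of combinatorial optimization and its extensions to several nearly optimal solutions [13].

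**Lemma 1.** *For $r\ge1$, the probability that $\dim\mathcal K_B^N\ge r$ is at most $(CM\delta/W)^r$.*

*Proof.* If the dimension is at least $r$, there is a set $I\subset B$ of $r$ sites for which $\mathcal K_I^N$ has full dimension. Fix the potentials outside $I$ and call the others $v\in[-W,W]^r$. Then $\lambda_I(p)=\lambda^0(p)+v\cdot p$. Since $E\le\min\lambda_I$, every member of $\mathcal K^N_I(v)$ is within $\delta$ of the minimum. Adding two such inequalities gives

$$
(v-v')\cdot(p-p')\le2\delta \tag{2}
$$

for $p\in\mathcal K^N_I(v)$ and $p'\in\mathcal K^N_I(v')$. This extends to the convex hulls.

Let $\mathcal A$ be the set of $v$ for which $\mathcal K^N_I(v)$ has full dimension. For each $v\in\mathcal A$ choose, by a fixed rule, a nondegenerate simplex with vertices in $\mathcal K^N_I(v)$. Let $\Sigma(v)$ be the part of it where all barycentric coordinates are at least $1/(2r+2)$. The vertices are integer points, so $\Sigma(v)$ has volume at least $2^{-r}/r!$.

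Now fix $p\in[0,2]^r$ and one $v_0$ with $p\in\Sigma(v_0)$. Write $p=\sum_{j=0}^r\beta_jp_j$ in terms of the vertices belonging to $v_0$. If also $p\in\Sigma(v)$, then (2) shows that

$$y_j=2\delta+(v-v_0)\cdot(p_j-p)\ge0 .$$

Since $\sum\beta_jy_j=2\delta$, we get $\sum y_j\le4(r+1)\delta$. Subtracting $\min y_j$ from every $y_j$ preserves these inequalities. Hence the vector $(y_j-y_0)_{j=1}^r$ lies in a union of $r+1$ simplices, each of volume $[4(r+1)\delta]^r/r!$.

The map from $v$ to this vector is affine with nonzero integer determinant. The set $\{v:p\in\Sigma(v)\}$ therefore has volume at most $(C\delta)^r$. Integrating over $p$ gives ${\rm vol}\,\mathcal A\le r!\,(C\delta)^r$. We divide by $(2W)^r$ and sum over the at most $M^r/r!$ sets $I$. ∎

**(ii) Distance from the patterns.** To include single-particle excitations we set $\mathcal K_B=\mathcal K_B^N\cup\mathcal K_B^{N+1}$, where each sector uses its own ground-state energy. A *step* is a vector $e_y-e_x$, for neighbors $x,y$, restricted to $B$. The distance between two patterns is the least number of steps that add up to their difference. Let $k_B(n)$ be the distance from $n|_B$ to $\mathcal K_B$. A hop changes $k_B$ by at most one, and $k_{B'}\le k_B$ for $B'\subset B$.

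**Lemma 2.** *In either sector, let $P$ project on energies in $[E,E+\delta/2]$, and let $\chi_k$ project on $k_B\ge k$. Then $\|\chi_kP\|\le9^{-k}$.*

*Proof.* The operator $H-T_B$ conserves the pattern and is at least $E+\delta$ on the range of $\chi_1$. Thus $\chi_k(H-E)\chi_k\ge19\tau\chi_k$ for $k\ge1$. Furthermore,

$$\chi_k(H-E)\chi_kP=\chi_kP(H-E)P-\chi_kT_B(1-\chi_k)\chi_{k-1}P .$$

Taking norms gives $19\tau\|\chi_kP\|\le10\tau\|\chi_kP\|+\tau\|\chi_{k-1}P\|$. The claim follows by induction. ∎

For a normalized state $u$ put $\epsilon(u)=\langle u|H-E|u\rangle$. Since $\|(1-P)u\|^2\le2\epsilon(u)/\delta$, Lemma 2 implies

$$
\|\chi_ku\|^2\le2\cdot81^{-k}+4\epsilon(u)/\delta . \tag{3}
$$

**(iii) The center of charge.** From here through Theorem 3, $s$ is an integer with

$$
s\ge C,\qquad t/W\le c\,s^{-4d},\qquad L\ge Cs^2 . \tag{4}
$$

Put $C_0=6\cdot5^d$ and $\ell=4(C_0+5)s^2$. Cut each axis into intervals with lengths between $\ell$ and $2\ell$. This divides the lattice into blocks $z$. The *box* $B_z$ consists of the $3^d$ blocks centered at $z$, and $\hat B_z$ of the $7^d$ blocks centered at $z$. We take $M=(14\ell)^d$ and write $k_z=k_{\hat B_z}$.

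Call $B_z$ *regular* if $\dim\mathcal K_{B_z}<2s$. Since $M\delta\le Cs^{4d}t$, Lemma 1 for the two sectors and (4) give

$$
{\rm Prob}(B_z\text{ is not regular})\le e^{-s}. \tag{5}
$$

In each regular box, consider the differences of patterns in $\mathcal K_{B_z}$ that are at distance at most $2s+1$. Select a basis of their span from among them, and write each basis vector as a sum of at most $2s+1$ steps. The bonds used in these steps are called *soft*. Irregular boxes contribute none. Each box contributes at most $6s^2$, so a ball of radius $\ell$ contains at most $C_0s^2$ soft bonds.

The *hard distance* between two sites is the least number of non-soft bonds on a path joining them. Counting the bonds at the start of a self-avoiding path shows that

$$
\text{hard distance}\le5s^2\quad\Longrightarrow\quad|x-y|\le\ell/4 . \tag{6}
$$

The connected components $\alpha$ of the graph of soft bonds, including isolated sites, are the *cells*. Each has at most $\ell$ sites. Choose a root $x_\alpha\in\alpha$, and let $B(\alpha)\supset\alpha$ be the box centered at the block of the root.

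The charge of a cell is $N_\alpha=\sum_{x\in\alpha}n_x$. We define its *reference charge* $Q_\alpha(n)$ as follows. If $B(\alpha)$ is regular and some $q\in\mathcal K_{B(\alpha)}$ lies within distance $s$ of $n$, put $Q_\alpha=\sum_{x\in\alpha}q_x$. Otherwise put $Q_\alpha=N_\alpha$.

A step along a soft bond has zero sum over $\alpha$. Hence so does the difference of any two patterns of a regular $B(\alpha)$ at distance at most $2s+1$. It follows that $Q_\alpha$ is independent of the choice of $q$. It also follows that a hop leaves $Q_\alpha$ unchanged if the first alternative applies before and after it.

Cells with $\rho_\alpha=N_\alpha-Q_\alpha\ne0$ are *defects*. We group them as in the clustering decoders for topological codes [14]. Two defects are linked if their hard distance is at most $s$, and the resulting connected groups are *clusters*. A cluster $\Gamma$ is *proper* if $\sum_{\alpha\in\Gamma}\rho_\alpha=0$ and its diameter is at most $\ell/2$.

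Let $g$ map the lattice to the circle $\mathbb R/L\mathbb Z$, with $|g(x)-g(y)|\le|x-y|$. For nearby sites we read $g(x)-g(y)$ as the real representative of least modulus. Define

$$
f(n)=\sum_\alpha\sum_{x\in\alpha}[g(x)-g(x_\alpha)]\,n_x+\sum_{\Gamma\ {\rm proper}}\ \sum_{\alpha\in\Gamma}[g(x_\alpha)-g(x_\Gamma)]\,\rho_\alpha , \tag{7}
$$

$$
X(n)=\sum_xg(x)n_x-f(n)\pmod L .
$$

Here $x_\Gamma$ is any site near $\Gamma$; the choice is irrelevant because $\Gamma$ is neutral. A hop $b$ from $x$ to $y$ changes $X$ by the real number

$$D_b(n)=g(y)-g(x)-f(n^b)+f(n).$$

Let $\Omega$ be the set of blocks within distance $10\ell$ of a site where $g\ne0$. A block $z$ is *calm* for $n$ if all boxes inside $\hat B_z$ are regular and $k_z(n)<s$.

**Lemma 3.** *There is a length $\xi=Cs^{2d+2}$ with the following properties.*

*(a) Always $|D_b|\le\xi$. Adding an electron at $x$ changes $X$ by $g(x)$, up to an error of at most $\xi$.*

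*(b) $D_b(n)=0$ if the hop starts in a block that is calm or is not in $\Omega$.*

*(c) If all blocks of $\Omega$ are calm, then $X=\sum_\alpha g(x_\alpha)Q_\alpha \pmod L$.*

*Proof.* Changing $n_x$ affects $\rho_\alpha$ only if $x\in B(\alpha)$. A cluster at hard distance greater than $s$ from all these cells is unaffected. So all proper clusters that appear, disappear, or change lie within distance $6\ell$ of $x$. Since $|\rho_\alpha|\le2|\alpha|$, the function $f$ changes by at most $C\ell^{d+1}$. It does not change if $g$ vanishes in that region. This proves (a) and the second case of (b).

Next let $x$ lie in a block $z$ with $k_z(n)\le s$ and with all boxes in $\hat B_z$ regular. We claim that every cluster within hard distance $s+1$ of $x$ is proper. Take $q\in\mathcal K_{\hat B_z}$ such that $n-q$ is a sum of at most $s$ steps. For every cell within hard distance $5s^2$ of $x$, the restriction of $q$ can be used to compute $Q_\alpha$. Thus $\rho_\alpha$ is the sum of $n-q$ over $\alpha$, and at most $2s$ of these cells are defects.

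If we build the cluster one link at a time, its first $2s+1$ cells would lie within hard distance $(2s+1)s+1\le4s^2$ of $x$. Hence it has at most $2s$ cells, and by (6) it lies within distance $\ell/4$ of $x$.

To see that it is neutral, add the bonds of the at most $s$ steps to the graph of soft bonds. Take the component containing any one cell of the cluster. It lies within hard distance $s$ of that cell, so all its defects belong to the cluster. The sum of $n-q$ over the component is zero, because each step has both ends in it or neither. This proves the claim.

Now let a hop from $x$ to $y$ start in a calm block. All boxes containing $x$ or $y$ are regular and have $k\le s$ before and after the hop. So no $Q_\alpha$ changes, and one unit of $\rho$ moves from the cell $\alpha$ of $x$ to the cell $\alpha'$ of $y$. Clusters at hard distance greater than $s+1$ from $x$ are unaffected. The others are proper before and after, and we may use $x_\Gamma=x$ for all of them. The second sum in (7) therefore changes by $g(x_{\alpha'})-g(x_\alpha)$. Together with the first sum this gives $g(y)-g(x)$, which proves (b).

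In (c), the claim shows that every defect with $g(x_\alpha)\ne0$ belongs to a proper cluster. Inserting (7) into $X$ gives the formula. ∎

## 3. Results

We begin with localization in configuration space. An ordinary sum of local charges fluctuates on the scale of the square root of the volume, even in a gapped state (cf. [15]). The center of charge $X$ is much more sharply defined.

**Theorem 1.** *Fix $\Phi$ and $g$, with $1\le|\Omega|\le e^{s/20}$. With probability at least $1-e^{-cs}$, each of the sectors $N$ and $N+1$ has a value $X_*$ such that all its ground states satisfy*

$$
\big\|\mathbf 1\big(|X-X_*|\ge r\big)\,\psi\big\|\le Ce^{-c\sqrt{r/\xi}}\qquad\text{for all }r\ge0 . \tag{8}
$$

*Proof.* We first exclude two rare events. By (5) we may assume that all boxes in $\hat B_z$, $z\in\Omega$, are regular. Put $\epsilon_0=\tau e^{-s/4}$. We may also assume that, at every site $x$ in a block of $\Omega$, any two states with $\epsilon\le\epsilon_0$ have values of $\langle n_x\rangle$ differing by less than $1/(2\ell)$.

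To justify the second assumption, vary only $v=\varphi_x$. As in (2), such states at $v$ and $v'$ obey

$$(v-v')(\langle n_x\rangle-\langle n_x\rangle')\le2\epsilon_0 .$$

Divide $[0,2]$ into $8\ell$ equal intervals. If the assumption fails at $v$, the two values of $\langle n_x\rangle$ enclose one of these intervals. Any two $v$ for which the same interval is enclosed differ by at most $8\ell\epsilon_0$. The failure probability is therefore at most $32\ell^2\epsilon_0/W$ per site, and at most $e^{-cs}$ in total.

*Only one list of reference charges has low energy.* Let $m(n)=\max_{z\in\Omega}k_z(n)$ and $\mathcal C=\{n:m(n)<3s/4\}$. Divide $\mathcal C$ into classes according to the values of $Q_\alpha$ on the cells with $g(x_\alpha)\ne0$. No hop connects two classes, and $X$ is constant on each class by Lemma 3(c).

Let $u$ be supported in one class, with $\epsilon(u)\le\epsilon_0$. If $z$ is the block of $x_\alpha$, then $|\rho_\alpha|\le k_z$, and (3) gives

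$$|\langle N_\alpha\rangle_u-Q_\alpha|\le\sum_{k=1}^s\left(2\cdot81^{-k}+4\epsilon_0/\delta\right)\le\tfrac14 .$$

Two such states in different classes would differ by at least $1/2$ in some $\langle N_\alpha\rangle$, and hence by at least $1/(2\ell)$ in some $\langle n_x\rangle$. So at most one class supports such a state. Call it $\mathcal C_*$, choosing any class if there is none. Let $X_*$ be the value of $X$ on it.

*Leaving $\mathcal C_*$ costs energy.* Let $\Theta$ project on $m\ge s/2$. Lemma 2 gives $\|\Theta P\|^2\le|\Omega|9^{-s}$. As in (3), every normalized $u$ then obeys

$$
\|\Theta u\|^2\le2|\Omega|9^{-s}+4\epsilon(u)/\delta . \tag{9}
$$

Suppose $u$ vanishes on $\mathcal C_*$. Split it into a part $u_1$ on $\mathcal C$ and a remainder $u_2$. The two parts are coupled only by hops touching some $\hat B_z$, $z\in\Omega$, between configurations with $\Theta=1$. These hops have total norm at most $|\Omega|\tau$. Since $H\ge E$,

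$$\epsilon(u)\ge\epsilon_0\|u_1\|^2-|\Omega|\tau\|\Theta u\|^2\ge\epsilon_0-2|\Omega|\tau\|\Theta u\|^2 .$$

With (9) this yields $\epsilon(u)\ge\epsilon_0/(4|\Omega|)\ge\tau e^{-s/2}$. Using (9) once more, we find

$$
\tau\langle u|V|u\rangle\le3\langle u|H-E|u\rangle,\qquad V=\Theta+e^{-s/2}, \tag{10}
$$

for every $u$ that vanishes on $\mathcal C_*$.

*A weighted estimate.* We use a weight of Agmon's type [16], chosen to vary appreciably only where (10) is strong. Put

$$w_z=\min(1,e^{k_z-s}),\qquad Z=\sum_{z\in\Omega}w_z+|X-X_*|/\xi .$$

On $\mathcal C_*$ we have $Z\le|\Omega|e^{-s/4}<1$. A hop changes $w_z$ by at most $2w_z$, and only if it touches $\hat B_z$. By Lemma 3 it changes the last term of $Z$ by at most one, and only if it starts in a block $z\in\Omega$ with $w_z=1$. Hence

$$|Z(n^b)-Z(n)|\le3\sum_{z\in\Omega:\ b\text{ touches }\hat B_z}w_z(n)\le C .$$

Moreover, $\sum w_z^2\le Z$ always, and $\sum w_z^2\le|\Omega|e^{-s}\le e^{-s/2}$ where $\Theta=0$. Summing over the hops gives

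$$
t\sum_b|Z(n^b)-Z(n)|^2\le C\tau\sum_{z\in\Omega}w_z^2\le C\tau(1+Z)V . \tag{11}
$$

For $0<\beta\le1$ let $F=\max(e^{\beta\sqrt Z}-e^\beta,0)$. This function vanishes on $\mathcal C_*$. Since a hop changes $Z$ by at most $C$,

$$|F(n^b)-F(n)|\le C\beta\,\frac{F(n)+1}{\sqrt{1+Z(n)}}\,|Z(n^b)-Z(n)| .$$

For a ground state,

$$\langle F\psi|H-E|F\psi\rangle=\tfrac12\langle[F,[H,F]]\rangle\le t\sum_{n,b}|F(n^b)-F(n)|^2\,\|\Pi_n\psi\|^2 .$$

We apply (10) to $u=F\psi$ and use (11). The result is $\langle F^2V\rangle\le C\beta^2\langle(F^2+1)V\rangle$. Choose $\beta$ so that $C\beta^2\le1/2$. Then

$$e^{-s/2}\langle F^2\rangle\le\langle F^2V\rangle\le\langle V\rangle\le2e^{-s/2}.$$

Thus $\langle e^{2\beta\sqrt Z}\rangle\le C$, and (8) follows from Markov's inequality. ∎

Next we consider the single-particle properties. Let $\psi'$ be a ground state with $N+1$ electrons. The amplitude $A_{x\sigma}=\langle\psi'|c^\dagger_{x\sigma}|\psi\rangle$ is the wave function of the lowest single-particle excitation.

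**Theorem 2.** *Fix $\Phi$ and two sites at distance $R=|x-y|\le e^{cs}$. With probability at least $1-e^{-cs}$, all ground states $\psi,\psi'$ satisfy*

$$
|\langle\psi|c^\dagger_{x\sigma}c_{y\sigma'}|\psi\rangle|+|A_{x\sigma}A_{y\sigma'}|\le C\exp\left(-c\sqrt R/s^{d+1}\right).
$$

*No upper bound on $L$ is required.*

*Proof.* We may assume $R\ge4\xi$, since otherwise the bound is trivial. Apply Theorem 1 to $g(x')=\max(0,R-|x'-x|)$, so that $g(x)=R\le L/2$ and $g(y)=0$. By Lemma 3(a), the operator $c^\dagger_{x\sigma}c_{y\sigma'}$ moves $X$ by at least $R/2$ on the circle. Either the initial or the final configuration thus has $|X-X_*|\ge R/4$, and (8) bounds the first term.

For the second term, $X_*^{N+1}-X_*^N$ is at distance at least $R/2$ from $g(x)$ or from $g(y)$. When an electron is added at that site, the initial or the final configuration is at least $R/8$ from the $X_*$ of its sector. So (8) bounds one of the two amplitudes. The other is at most one. ∎

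We now come to transport. The response to the flux is measured by the phase sensitivity $|E(\pi)-E(0)|$, the persistent current $-E'(\Phi)$, and the Drude weight $L^{2-d}E''(\Phi)$ [2,11]. The function $E$ is $2\pi$-periodic and is the minimum of finitely many analytic branches. Let $\mathcal V$ be the total variation of $E'$ over one period. It bounds $\int_0^{2\pi}|E''|\,d\Phi$, $\max|E'|$, and $(\max E-\min E)/2\pi$.

**Theorem 3.** *(a) If $L\le e^{cs}$, then for each $\Phi$, with probability at least $1-e^{-cs}$,*

$$
|E(\Phi)-E(0)|\le CtL^d\exp\left(-c\sqrt L/s^{d+1}\right). \tag{12}
$$

*(b) For every $L$ allowed by (4), however large,*

$$
[\mathcal V]_{\rm av}\le tL^{d-2}e^{-cs}. \tag{13}
$$

*Proof.* Take $g(x)=x_1$. We multiply the ground state by a phase, as in Leggett's variational bound [17], but our phase is a nonlinear function of the charges. Let $\tilde f(n)$ be real. Then $e^{-ih\tilde f/L}H(\Phi+h)e^{ih\tilde f/L}$ is obtained from $H(\Phi)$ by multiplying each hop by

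$$
\exp\Big(\frac{ih}L\big[(y-x)_1-\tilde f(n^b)+\tilde f(n)\big]\Big). \tag{14}
$$

(a) We may assume $L\ge4\xi$. Let $\hat X\in(-L/2,L/2]$ represent $X-X_*$, and take $\tilde f=f+\hat X$. If $|\hat X(n)|<L/4$, then $\hat X(n^b)-\hat X(n)=D_b(n)$, so the factor (14) equals one. The variational principle gives, for all $h$,

$$E(\Phi+h)-E(\Phi)\le CtL^d\,\|\mathbf 1(|\hat X|\ge L/4)\psi\| .$$

We use this together with Theorem 1 twice, starting once from flux $0$ and once from flux $\Phi$. This proves (12).

(b) Take $\tilde f=f$ and add the trial energies for $h$ and $-h$. Each hop contributes with a factor $2\cos(hD_b/L)-2$. By Lemma 3 this is at most $h^2\xi^2/L^2$ in modulus, and it vanishes if the starting block is calm. Lemma 2 therefore gives

$$E(\Phi+h)+E(\Phi-h)-2E(\Phi)\le h^2\kappa(\Phi),\qquad \kappa=\frac{Ct\xi^2}{L^2}\sum_x\left(9^{-s}+I_x\right).$$

Here $I_x=1$ if the region $\hat B_z$ around the block of $x$ contains an irregular box, and $I_x=0$ otherwise. Thus $E''\le\kappa$ wherever $E$ is analytic, while at level crossings $E'$ jumps downward. Over one period the total increase of $E'$ equals its total decrease. Hence $\mathcal V\le2\int_0^{2\pi}\kappa\,d\Phi$, and (5) gives (13). ∎

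The last argument with $\tilde f=0$ gives $\mathcal V\le CtL^{d-2}$ for every sample, without assuming (4).

Two choices of $s$ are of interest. First, take $s$ to be a large multiple of $\ln L$. For any $p>0$ and large $L$, the condition $W/t\ge C_p(\ln L)^{4d}$ then implies

$$|E(\pi)-E(0)|\le t\exp\left[-c_p\sqrt L/(\ln L)^{d+1}\right]$$

with probability at least $1-L^{-p}$. A bound of the same form holds for the typical, i.e. logarithmically averaged, value. In a metal one expects a power of $L$ instead.

Second, take $s$ of order $(W/t)^{1/4d}$. Then (13) shows that the Drude weight, averaged in modulus over flux and disorder, vanishes to all orders in $t/W$ in the limit $L\to\infty$.

Finally we treat the Kubo-Greenwood conductance in $d=2$. Let $J=L\,\partial H/\partial\Phi$ at $\Phi=0$, and let $\omega_\nu$ be the excitation energy of the eigenstate $|\nu\rangle$. We broaden the peaks at $\pm\omega_\nu$ into Lorentzians of half-width $\gamma$ and let the frequency go to zero. In units of $e^2/h$ this gives

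$$
G=\frac{8\pi}{L^2}\sum_\nu|\langle\nu|J|\psi\rangle|^2\frac{\gamma\,\omega_\nu}{(\gamma^2+\omega_\nu^2)^2}. \tag{15}
$$

**Theorem 4.** *Let $d=2$ and $t\le W/2$. For all $L\ge3$ and $\gamma\ge t$,*

$$
[G]_{\rm av}\le C\,\frac{t^2}{W\gamma}\,\ln\frac Wt . \tag{16}
$$

*If $W/t\ge C$ and $L\ge C(W/t)^{1/4}$, the bound holds for all $\gamma\ge t\exp[-c(W/t)^{1/8}]$.*

*Proof.* The last factor in (15) is at most $1/[\gamma(\gamma+\omega_\nu)]$. Hence $G\le8\pi S/(\gamma L^2)$, where

$$S=\langle\psi|J(H-E+\gamma)^{-1}J|\psi\rangle .$$

Suppose $\pm J\le\theta(H-E+\mu)$ for some $\theta,\mu>0$. Then $(H-E+\mu)^{-1/2}J(H-E+\mu)^{-1/2}$ has norm at most $\theta$. Applying it to $\psi$ gives

$$
S\le\theta^2\mu\max(1,\mu/\gamma). \tag{17}
$$

Let $T_1$ be the hopping term in direction 1, and let $E_{\rm cl}\ge E$ be the ground-state energy at $t=0$. Define $\Delta\ge0$ as the largest of the three numbers $E_{\rm cl}-\inf{\rm spec}(H+Y)$ with $Y=T_1,J,-J$. Then $-Y\le H-E+\Delta$ for each $Y$. If $\Delta\le\gamma$, (17) gives $S\le\Delta$.

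If $\Delta>\gamma$, put $a=\sqrt{\gamma/\Delta}$ and $\eta=2\pi\mathcal V$. We have

$$H(\pm La)=H+(\cos a-1)T_1\pm J\sin a\ \ge\ E-\eta .$$

Inserting the bound on $-T_1$ gives $\pm J\le(3/a)(H-E+\eta+\gamma)$. In both cases, therefore,

$$
S\le9\Delta\,(1+\eta/\gamma)^2 . \tag{18}
$$

It remains to estimate $\Delta$. Let $u$ be a ground state of $H+Y$. The difference between $E_{\rm cl}$ and its energy is at most the modulus of its hopping energy. For a site $x$, consider the lowest expectation values of $H+Y$ at fixed $n_x=0,1,2$. Let the smallest occur at $n_x=k_*$, and let $\omega_x$ be the gap to the next one. The three values are linear in $\varphi_x$ with slopes $0,1,2$, so ${\rm Prob}(\omega_x\le v)\le3v/W$.

Projecting the eigenvalue equation on $n_x\ne k_*$ gives $\omega_x\|\mathbf 1(n_x\ne k_*)u\|\le Ct$. Every hop at $x$ changes $n_x$, so its expectation value is at most $Ct\min(1,t/\omega_x)$ in modulus. Averaging and summing over the sites, we obtain

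$$[\Delta]_{\rm av}\le CL^2\,\frac{t^2}W\ln\frac Wt .$$

Since $\eta\le Ct$ in two dimensions, (18) proves (16) for $\gamma\ge t$.

For the extended range, use (13) with $s$ of order $(W/t)^{1/8}$. Together with $\Delta\le CtL^2$ and $\eta\le Ct$, it gives $[\Delta\eta^2]_{\rm av}\le Ct^3L^2e^{-cs}$. For $\gamma\ge te^{-cs/4}$ we get $[\Delta\eta^2]_{\rm av}/\gamma^2\le CL^2t^2/W$, and (18) again gives (16). ∎

Apart from the logarithm, (16) cannot be improved in our class of interactions. Take $L$ even and $N=L^2/2$, and cover the lattice by dimers $(x,y)$ along direction 1. Let $H_{\rm int}=U\sum_{\rm dimers}(n_x+n_y-1)^2$ with $U\to\infty$. Each dimer then holds one electron. It is a two-level system with splitting $\omega=[(\varphi_x-\varphi_y)^2+4t^2]^{1/2}$ and a current matrix element of modulus $t$. For $t\le\gamma\le W$, keeping only $\gamma/2\le|\varphi_x-\varphi_y|\le\gamma$ gives

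$$[G]_{\rm av}=4\pi t^2\left[\frac{\gamma\omega}{(\gamma^2+\omega^2)^2}\right]_{\rm av}\ge c\,\frac{t^2}{W\gamma}.$$

For comparison, lowest-order perturbation theory in $t$ gives $G\sim t^2/W^2$ for a large non-interacting sample. Relative to this value, an enhancement of the kind seen in Ref. [1] is limited to a factor of order $(W/\gamma)\ln(W/t)$, with or without spin. By Theorems 2 and 3, it does not signal a metal on any length below $\exp[c(W/t)^{1/8}]$.

We have not proved that the conductance vanishes as $L\to\infty$ at fixed $t/W$. Beyond the exponentially large length just mentioned, our transport results are the upper bounds (13) and (16). The constants are not optimized, and the weak-disorder regime of Ref. [1] is not addressed.
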